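\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\title{Discontinuous biholomorphic mappings between essentially finite real analytic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\epsilon}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]


\begin{document}
\keywords{proper mapping, cluster set, Segre varieties, essential finiteness, worm domain}
\subjclass{Primary 32H40}
\begin{abstract}
In $\C^2$ a proper holomorphic mapping extends across a real analytic boundary piece of finite type whose cluster set lies in another such piece. We show that in $\C^n$, $n\ge3$, this is false for essentially finite pieces, even for automorphisms of pseudoconvex domains and finitely nondegenerate pieces. The global extension theorem fails in the same way for Stein domains in abelian varieties. We also construct a Stein manifold with infinitely many inequivalent real analytic boundaries of finite Bloom--Graham type, one of which is essentially finite while the others are not.
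\end{abstract}
\maketitle

\section{Introduction}

\noindent A proper holomorphic mapping between bounded domains in $\C^n$ with smooth real analytic boundaries extends holomorphically past the boundary. This is due to Diederich and Pinchuk \cite{DP1} for $n=2$, and was recently obtained for all $n$ by Edigarian \cite{E}. Shafikov and Verma \cite{SV} localized the two dimensional result: it is enough that an open piece $M$ of the boundary be real analytic and of finite type, and that its cluster set lie in a piece $M'$ with the same properties.

As they point out, finite type in the sense of D'Angelo, finite type in the sense of Bloom--Graham and essential finiteness all agree in $\C^2$. In higher dimensions these conditions differ, and essential finiteness is the one on which the reflection principle rests. It says that a point is determined by its Segre variety up to finitely many choices, and it suffices for the extension of biholomorphisms that are already known to be diffeomorphisms up to the boundary (see \cite{BJT}, and \cite{BR}, \cite{M} for more general results). One might therefore expect the local theorem to hold for essentially finite pieces. Our main result is that it does not, in any dimension $n\ge3$.

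\begin{theorem}\label{local}
For every $n\ge3$ there are a bounded pseudoconvex domain $\D\subset\C^n$, a biholomorphic involution $f:\D\to\D$, and open pieces $M\subset M'$ of $\partial\D$ such that
\begin{itemize}
\item[(i)] near $\ov{M'}$ the boundary is smooth, real analytic, of Bloom--Graham type two and finitely nondegenerate (hence essentially finite), and it is strongly pseudoconvex off one smooth complex curve $\Gamma$, which meets $M$;
\item[(ii)] $cl_f(M)\subset M'$;
\item[(iii)] $f$ extends holomorphically across $M\sm\Gamma$;
\item[(iv)] for every $p\in M\cap\Gamma$ the cluster set $cl_f(p)$ is a closed annulus in $\Gamma$, and $f$ has no limit along the inner normal at $p$;
\item[(v)] the boundary values of $f$ lie in the Sobolev space $W^{j,q}(M)$ for every integer $j\ge1$ and every $q\ge1$ with $jq<n-1$.
\end{itemize}
\end{theorem}

\noindent We add three comments. By (iv), $f$ extends to $p$ neither continuously nor as a holomorphic correspondence. By (v), no Sobolev condition with fixed finite exponents restores the theorem in all dimensions. Finally, $f$ preserves a defining function of the pieces, so the boundary distances of a point near $M$ and of its image are comparable. Thus the distance estimate that is the main step of \cite{E} holds here in its strongest form.

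The boundary of $\D$ cannot be real analytic everywhere, because a compact real analytic subset of $\C^n$ contains no complex curve \cite{DF2}. In a projective manifold the example can be closed up.

\begin{theorem}\label{global}
Let $n\ge3$ and $E=\C/2\pi(\Z+i\Z)$. The abelian variety $E^n$ contains a Stein domain $\Omega$, biholomorphic to a bounded domain in $\C^n$, with the following properties. The boundary $\partial\Omega$ is smooth, real analytic, pseudoconvex, of Bloom--Graham type two and finitely nondegenerate, and it is strongly pseudoconvex off one elliptic curve. There is an automorphism of $\Omega$ whose cluster set at each point of this curve is the whole curve.
\end{theorem}

\noindent A related construction shows that essential finiteness of the boundary is not determined by the interior.

\begin{theorem}\label{many}
Let $n\ge3$. There are Stein domains $\Omega_k$, $k=1,3,5,\dots$, in projective manifolds of dimension $n$, with smooth real analytic pseudoconvex boundaries of Bloom--Graham type two, such that
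\begin{itemize}
\item[(i)] the $\Omega_k$ are all biholomorphic to one another;
\item[(ii)] $\partial\Omega_1$ is finitely nondegenerate at every point, whereas for $k\ge3$ the boundary $\partial\Omega_k$ fails to be essentially finite along an elliptic curve;
\item[(iii)] for $k\ne m$, no biholomorphism $\Omega_k\to\Omega_m$ extends continuously to $\ov{\Omega}_k$.
\end{itemize}
\end{theorem}

\noindent The closest earlier work is that of Barrett \cite{B}, who found biholomorphic domains with inequivalent real analytic boundaries in non-Stein complex surfaces. Theorems \ref{global} and \ref{many} are modelled on his phenomenon, and the idea of placing an elliptic curve in the boundary comes from there. In a surface, however, a hypersurface through a complex curve is of infinite type in all three senses above. Fridman \cite{F} had given discontinuous biholomorphisms of domains with piecewise smooth boundaries. Our domains are built on the worm of Diederich and Forn\ae ss \cite{DF1}. The holomorphic logarithm on the worm is a standard tool (see \cite{K}), and extra variables were added to the worm by Barrett and \c{S}ahuto\u{g}lu \cite{BS}.

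What is new here is the way the extra variables enter. We use a small pluriharmonic quartic term, which makes the Segre varieties move as their base point runs along the curve in the boundary, and which can be chosen so that both pseudoconvexity and the discontinuous mapping survive.

We do not settle the principal open question of the subject, whether biholomorphisms between arbitrary bounded domains in $\C^n$ with $C^\infty$ boundaries extend smoothly. In particular our domains should not be confused with the bounded smooth worm, whose only automorphisms are rotations \cite{X}.

\section{Notation and Preliminaries}

\noindent Throughout $n\ge3$, and points of $\C^n$ are written
\[
Z=(z,w,\zeta)\in\C\times\C\times\C^{n-2},\qquad z=x+iy.
\]
The cluster set $cl_f(p)$ consists of all limits of $f(Z_j)$ with $Z_j\to p$ from inside the domain, and $cl_f(M)$ is the union of these sets over $p\in M$.

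Let $S$ be a smooth real analytic hypersurface with complexified defining function $\rho(Z,\hat Z)$. The Segre variety of a point $q$ is $Q_q=\{Z:\rho(Z,\ov q)=0\}$. The hypersurface is \emph{essentially finite} at $p\in S$ if no $q\ne p$ near $p$ has $Q_q=Q_p$. It is \emph{$k$-nondegenerate} at $p$ if $k$ is the least integer for which the derivatives at $\ov p$, of orders $0,\dots,k$, of the mapping
\begin{equation}\label{gauss}
\{\hat Z:\rho(p,\hat Z)=0\}\ni\hat Z\longmapsto \frac{\partial\rho}{\partial Z}(p,\hat Z)\in\C^n
\end{equation}
span $\C^n$. It is \emph{finitely nondegenerate} at $p$ if such a $k$ exists. We use three standard facts, for which see \cite{BER}. Levi nondegeneracy is the same as $1$-nondegeneracy. Finite nondegeneracy implies essential finiteness. The Bloom--Graham type is two exactly where the Levi form is not zero.

All our mappings are defined on the open set
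\[
U=\{\Re(we^{-z})>0\}=\{\Re(we^{-iy})>0\}\subset\C^n .
\]
With $\Log$ the principal logarithm, put
\begin{equation}\label{coord}
\omega=we^{-z},\qquad \ell=z+\Log\omega,\qquad \xi=\zeta e^{-z/2}.
\end{equation}
These functions are holomorphic on $U$, and $|\arg\omega|<\pi/2$. The mapping $(\ell,\omega,\xi)$ is a biholomorphism of $U$ onto $\C\times\{\Re\omega>0\}\times\C^{n-2}$. Its inverse is given by $z=\ell-\Log\omega$, $w=e^\ell$, $\zeta=\xi e^{z/2}$.

\section{Strategy for the proof of Theorem \ref{local}}

\noindent Fix $\ep=1/100$. For $\sigma\in\{0,2\}$ define
\begin{equation}\label{rho}
\rho=|w|^2-2\Re(we^{-iy})+|\zeta|^2+|\zeta|^4+\ep\Re\big(\zeta_1^4e^{-i\sigma y}\big),
\end{equation}
and set
\[
W=\{\rho<0\},\qquad S=\{\rho=0\},\qquad L=\{w=0,\ \zeta=0\}\subset S.
\]
The value $\sigma=0$ gives Theorems \ref{local} and \ref{global}, and $\sigma=2$ gives Theorem \ref{many}. The following two propositions hold for both values and are proved in Section 4.

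\begin{proposition}\label{geom}
$S$ is a smooth real analytic hypersurface bounding the contractible domain $W$. On $\ov W$ we have $|w|\le2$ and $|\zeta|\le1$, and $\ov W\sm L\subset U$. The function $-\log(-\rho)$ is plurisubharmonic on $W$. The hypersurface $S$ is strongly pseudoconvex off $L$, and along $L$ its Levi form is nonnegative of rank $n-2$.
\end{proposition}

\begin{proposition}\label{nondeg}
$S$ is $4$-nondegenerate at every point of $L$.
\end{proposition}

\noindent The mapping we use is
\begin{equation}\label{F}
F(z,w,\zeta)=\big(z+2\Log(we^{-z}),\,w,\,\zeta\big).
\end{equation}

\begin{proposition}\label{inv}
$F$ is a biholomorphic involution of $U$. It satisfies $\ell\circ F=\ell$ and $|y\circ F-y|<\pi$, and for $\sigma=0$ also $\rho\circ F=\rho$. Replacing $z$ by $z+2\pi$, respectively $z+2\pi i$, changes the first component of $F$ by $-2\pi$, respectively $2\pi i$.
\end{proposition}

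\noindent As a point of $W$ approaches $L$, its image under $F$ tends to infinity in the direction of the $x$-axis, while $y$ changes by a bounded amount. Reducing $x$ modulo $2\pi$ turns this escape into a rotation. Cutting off by the invariant function $\Im\ell$ then produces a bounded domain. These steps are carried out in Section 5.

\section{Properties of the hypersurface $S$}

\begin{lemma}\label{levi}
Let $r=e^{-x}\rho$. At a point with $|\zeta|\le1$, let $\mathcal L$ be the complex Hessian of $r$ evaluated on a vector $(a,c,b)\in\C\times\C\times\C^{n-2}$. Then
\begin{equation}\label{levibound}
e^x\mathcal L\ \ge\ |c-aw/2|^2+\frac1{50}\Big(|b-a\zeta/2|^2+|a|^2|\zeta|^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
r=-2\Re(we^{-z})+|we^{-z/2}|^2+|\zeta e^{-z/2}|^2+|e^{-z/2}\zeta\otimes\zeta|^2+\ep\Re(g\ov h),
\]
where $g=\zeta_1^4e^{-(1+\sigma)z/2}$ and $h=e^{-(1-\sigma)z/2}$. Put
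\[
v=b-\tfrac12a\zeta,\qquad T=v\otimes\zeta+\zeta\otimes v+\tfrac12a\,\zeta\otimes\zeta,\qquad A=|v|^2+|a|^2|\zeta|^4 .
\]
The first term of $r$ is pluriharmonic, and the next three are squared norms of holomorphic mappings. Hence, with $dg$ and $dh$ evaluated on $(a,c,b)$,
\begin{equation}\label{exact}
e^x\mathcal L=|c-aw/2|^2+|v|^2+|T|^2+\ep\, e^x\Re\big(dg\,\ov{dh}\big).
\end{equation}
Since $|\zeta|\le1$, the definition of $T$ gives $|a||\zeta|^2\le2|T|+4|v|$. By the Cauchy--Schwarz inequality,
\[
A\le21\big(|v|^2+|T|^2\big).
\]
Moreover,
\[
dg=\Big(4\zeta_1^3v_1+\frac{3-\sigma}2\,a\zeta_1^4\Big)e^{-(1+\sigma)z/2},\qquad |dh|=\frac{|a|}2\,e^{-(1-\sigma)x/2},
\]
so that
\[
e^x|dg||dh|\le2|a||\zeta|^3|v|+\tfrac34|a|^2|\zeta|^4\le2A .
\]
The lemma follows because $1/21-2\ep>1/50$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
Write
\[
\rho=|we^{-iy}-1|^2+|\zeta|^2+P-1,\qquad P=|\zeta|^4+\ep\Re(\zeta_1^4e^{-i\sigma y}).
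\]
Here $P$ is nonnegative and homogeneous of degree four in $\zeta$. For fixed $z$, the function $\rho$ therefore equals $-1$ at $(w,\zeta)=(e^{iy},0)$ and has positive derivative along each open ray issuing from that point. It follows that $d\rho\ne0$ on $S$, that $\ov W=\{\rho\le0\}$, and that $W$ deformation retracts onto the set $\{(z,e^{iy},0)\}$, which is contractible. The bounds on $w$ and $\zeta$ follow from the same formula. On $\ov W$ we also have
\begin{equation}\label{inU}
2\Re(we^{-iy})\ge|w|^2+|\zeta|^2,
\end{equation}
which shows that $\ov W\sm L\subset U$.

By Lemma \ref{levi} the negative function $r$ is plurisubharmonic on $W$. Hence so is $-\log(-\rho)=-\log(-r)-x$.

It remains to examine the Levi form, for which we use the defining function $r$. If $\zeta\ne0$, the right side of (\ref{levibound}) is positive definite. If $\zeta=0$ and $w\ne0$, it vanishes only on the multiples of $(1,w/2,0)$. The form $\partial r$ takes the value $we^{-z}/2\ne0$ on this vector, which is therefore not complex tangent to $S$. Thus $S\sm L$ is strongly pseudoconvex. At a point of $L$ the complex tangent space is $\{c=0\}$, and (\ref{exact}) reduces there to $|b|^2$.
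\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Let $\hat Z=(\hat z,\hat w,\hat\zeta)$ and $\tau=e^{(z-\hat z)/2}$. The complexification of (\ref{rho}) is
\[
w\hat w-w\tau^{-1}-\hat w\tau+\zeta\cdot\hat\zeta+(\zeta\cdot\hat\zeta)^2+\frac\ep2\big(\zeta_1^4\tau^{-\sigma}+\hat\zeta_1^4\tau^{\sigma}\big).
\]
Fix $Z=p=(z_0,0,0)$. The manifold in (\ref{gauss}) is the graph
\[
\hat w=\frac\ep2\,\hat\zeta_1^4\tau^{\sigma-1},
\]
with coordinates $(\hat z,\hat\zeta)$. On it,
\[
(\rho_z,\rho_w,\rho_\zeta)=\Big(\frac{\ep(\sigma-1)}4\,\hat\zeta_1^4\tau^\sigma,\ \ \frac\ep2\,\hat\zeta_1^4\tau^{\sigma-1}-\tau^{-1},\ \ \hat\zeta\Big).
\]
The value of this vector at $\ov p$ and its first derivatives in $\hat\zeta$ span $\{0\}\times\C^{n-1}$. All derivatives of its first component of order at most three vanish at $\ov p$. The fourth derivative of that component in $\hat\zeta_1$ does not vanish, because $\sigma\ne1$.
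\end{proof}

\noindent {\it Remark.} The Segre variety of $p=(z_0,0,0)$ is
\[
Q_p=\Big\{w=\frac\ep2\,\zeta_1^4\,e^{(1-\sigma)(z-\ov z_0)/2}\Big\}.
\]
For $\ep=0$ it would not depend on $z_0$. For $\ep\ne0$ it determines $z_0$ locally, but it still contains the whole line $L$. In \cite{SV} one reduces to the case where the mapping already extends near the boundary points of $Q_p\sm\{p\}$. No such reduction is possible here.

\section{The involution and its cluster sets}

\begin{proof}[Proof of Proposition \ref{inv}]
From (\ref{F}) we get $\omega\circ F=1/\omega$. Thus $F$ maps $U$ to itself and changes the sign of $\Log\omega$. This gives $F\circ F=\mathrm{id}$ and $\ell\circ F=\ell$. Also $y\circ F-y=2\arg\omega$. The function
\[
\Re(we^{-iy})=|w|\cos(\arg\omega)
\]
is invariant under $F$. When $\sigma=0$ the other terms of $\rho$ depend only on $w$ and $\zeta$, which $F$ fixes. Finally, adding $2\pi$ to $z$ subtracts $2\pi$ from $\Log\omega$, and adding $2\pi i$ leaves $\omega$ unchanged.
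\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $\sigma=0$, and identify $\C/2\pi\Z$ with $\C\sm\{0\}$ through $t=e^{-iz}$, so that $y=\log|t|$. The functions $\rho$ and $\Im\ell=y+\arg\omega$ descend to functions of $(t,w,\zeta)$. In these coordinates define
\[
\D=\{\rho<0,\ |\Im\ell|<4\pi\},\qquad \Gamma=\{t\ne0,\ w=0,\ \zeta=0\}.
\]
On $\D$ we have $|y|<9\pi/2$, so $\D$ is relatively compact in $(\C\sm\{0\})\times\C^{n-1}$. In the real coordinates $(x\bmod2\pi,\ \Im\ell,\ we^{-iy},\ \zeta)$ it is the product of a circle, an interval and a star-shaped domain, so it is connected. By Proposition \ref{geom},
\[
-\log(-\rho)-\log\big(16\pi^2-(\Im\ell)^2\big)
\]
is a plurisubharmonic exhaustion function. Hence $\D$ is a bounded pseudoconvex domain in $\C^n$. By Proposition \ref{inv}, $F$ descends to an involution of $\D$, namely
\begin{equation}\label{f}
f(t,w,\zeta)=\big(e^{-2i\ell}/t,\,w,\,\zeta\big).
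\end{equation}

In the region $|y|<7\pi/2$ the condition on $\Im\ell$ is automatic, and $\D$ coincides with $\{\rho<0\}$. Put
\[
M=\partial\D\cap\{|y|<\pi\},\qquad M'=\partial\D\cap\{|y|<2\pi\}.
\]
Assertion (i) now follows from Propositions \ref{geom} and \ref{nondeg}. Since $f$ is proper, its cluster values lie in $\partial\D$, and since it changes $y$ by less than $\pi$, we obtain (ii). Assertion (iii) holds because $S\sm L\subset U$.

For (iv), let $p\in M\cap\Gamma$ correspond to $z_0=x_0+iy_0$. For $|\varphi|<\pi/2$ and $0<s<2\cos\varphi$, the point $(z_0,se^{i(y_0+\varphi)},0)$ represents a point of $\D$. The first component of its image under $F$ is
\begin{equation}\label{spiral}
(2\log s-x_0)+i(y_0+2\varphi).
\end{equation}
As $s\to0$, the real part passes through every residue modulo $2\pi$ infinitely often. So the cluster set along this ray is the circle $\Gamma\cap\{y=y_0+2\varphi\}$. The ray $\varphi=0$ is the inner normal at $p$. Letting $\varphi$ vary and taking the closure, we find that
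\[
cl_f(p)\supset\Gamma\cap\{|y-y_0|\le\pi\}.
\]
The opposite inclusion holds because $f$ fixes $w$ and $\zeta$ and changes $y$ by less than $\pi$.

For (v) it suffices to work near the compact set $\ov M\cap\Gamma$, where $t$, $u=\Im(we^{-iy})$ and $\zeta$ are coordinates on the boundary. In (\ref{f}), $e^{-2i\ell}$ is a bounded branch of $w^{-2i}$. Hence on $M\sm\Gamma$ the derivatives of $f$ of order at most $j$ are $O(|w|^{-j})$. By (\ref{inU}) we have $3|w|\ge|u|+|\zeta|^2$. The set $\{|u|+|\zeta|^2<s\}$ has measure $O(s^{n-1})$, so $|w|^{-j}\in L^q(M)$ when $jq<n-1$. Since $\Gamma$ has real codimension $2n-3\ge3$ in $M$, almost every line parallel to a given coordinate axis misses it. The classical derivatives are therefore the weak derivatives, and $f\in W^{j,q}(M)$.
\end{proof}

\noindent {\it Remark.} If pseudoconvexity is not required, the order of nondegeneracy can be lowered to two. Replace the last three terms of (\ref{rho}) by $|\zeta|^2+\frac12\Re\zeta_1^2$. This is a positive definite real quadratic form, so the construction of $\D$ and $f$ and the proofs of (ii)--(iv) are unchanged. In the proof of Proposition \ref{nondeg} the component $\rho_z$ becomes $-\hat\zeta_1^2/8$, and the boundary is $2$-nondegenerate at the points of discontinuity.

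\section{Proof of Theorem \ref{global}}

\noindent Take $\sigma=0$ and $\Lambda=2\pi(\Z+i\Z)$. The function $\rho$ is $\Lambda$-periodic in $z$, so $W$ descends to a domain $\Omega\subset E\times\C^{n-1}$. Its closure is compact and lies in $E\times\Delta^{n-1}$, where $\Delta$ is the disc of radius $3$ about the origin. As $\Delta$ injects into $E$, we may regard $\Omega$ as a domain in $E^n$. Propositions \ref{geom} and \ref{nondeg} give the stated properties of $\partial\Omega$, with $E\times\{0\}$ as the exceptional curve.

The mapping
\begin{equation}\label{Phi}
\Phi=\big(e^{i\Log\omega},\,w,\,\zeta\big)
\end{equation}
is bounded and holomorphic on $W$, and it is $\Lambda$-periodic in $z$. If it takes the same value at two points, then these have the same $w\ne0$ and the same $\zeta$, and their values of $\Log\omega$ differ by an element of $2\pi\Z$. Their first coordinates then differ by an element of $\Lambda$. So $\Phi$ is injective on $\Omega$, and maps it biholomorphically onto a bounded domain in $\C^n$. The function $-\log(-\rho)+|\Phi|^2$ is a strictly plurisubharmonic exhaustion function, and hence $\Omega$ is Stein \cite{G}.

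By Proposition \ref{inv}, $F$ descends to an automorphism of $\Omega$. It fixes $w$ and $\zeta$, so its cluster set at a point of $E\times\{0\}$ lies in that curve. By (\ref{spiral}) the cluster set contains the image in $E$ of the strip $|y-y_0|\le\pi$, which is all of $E$. \qed

\section{Proof of Theorem \ref{many}}

\noindent For odd $k\ge1$ consider the real analytic function
\[
\rho_k=-2\Re(we^{-iy})+|\zeta|^2+|w|^{k-1}\Big(|w|^2+|\zeta|^4+\ep\Re(\zeta_1^4e^{-2iy})\Big)
\]
and let $W_k=\{\rho_k<0\}$. Thus $\rho_1$ is the function (\ref{rho}) with $\sigma=2$. On $\{\rho_k\le0\}$ we have
\[
|w|^{k+1}+|\zeta|^2\le2\Re(we^{-iy}).
\]
So $w$ and $\zeta$ are bounded on this set, and its points outside $L$ lie in $U$.

Let $F_k$ be the automorphism of $U$ given in the coordinates (\ref{coord}) by $(\ell,\omega,\xi)\mapsto(k\ell,\omega,\xi)$. In the original coordinates,
\[
F_k(z,w,\zeta)=\big(z+(k-1)\ell,\ w^k,\ w^{(k-1)/2}\zeta\big).
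\]
Composition with $F_k$ multiplies $e^{-iy}$ by $(|w|/w)^{k-1}$. It therefore multiplies $we^{-iy}$ and $|\zeta|^2$ by $|w|^{k-1}$, and it multiplies $|w|^2$, $|\zeta|^4$ and $\zeta_1^4e^{-2iy}$ by $|w|^{2k-2}$. Hence
\begin{equation}\label{transf}
\rho_1\circ F_k=|w|^{k-1}\rho_k\qquad\text{on }U.
\end{equation}

By (\ref{transf}) and Proposition \ref{geom}, $W_k$ is biholomorphic to $W_1$, and so is contractible. For the same reason $\{\rho_k=0\}$ is smooth and strongly pseudoconvex off $L$. Along $L$ we have $\partial\rho_k/\partial w\ne0$, and the Levi form is $|d\zeta|^2$. Thus $\partial W_k$ is a smooth real analytic pseudoconvex hypersurface of Bloom--Graham type two.

Let $G_k\cong\Z^2$ be the group generated by
\[
\alpha(Z)=(z+2\pi,\,w,\,\zeta),\qquad \beta_k(Z)=\big(z+4\pi i/k,\ e^{4\pi i/k}w,\ e^{2\pi i/k}\zeta\big).
\]
It acts freely and properly discontinuously on $\C^n$ and preserves $\rho_k$. The quotient $\C^n/G_k$ is a holomorphic vector bundle over its zero section, the elliptic curve
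\[
E_k=L/G_k=\C\Big/\Big(2\pi\Z+\frac{4\pi i}k\Z\Big).
\]
It is an open subset of its projective completion, which is a projective manifold. We define $\Omega_k=W_k/G_k$. This domain is relatively compact in the bundle, and its boundary has the properties just established for $\partial W_k$.

\medskip
\noindent (i) In the coordinates (\ref{coord}),
\[
\alpha:(\ell,\omega,\xi)\mapsto(\ell,e^{-2\pi}\omega,e^{-\pi}\xi),\qquad \beta_k:(\ell,\omega,\xi)\mapsto(\ell+4\pi i/k,\omega,\xi).
\]
Hence $F_k\circ\alpha=\alpha\circ F_k$ and $F_k\circ\beta_k=\beta_1\circ F_k$, and $F_k$ descends to a biholomorphism $\Omega_k\to\Omega_1$. The mapping (\ref{Phi}) is locally biholomorphic on $U$ and invariant under $G_1$. So $-\log(-\rho_1)+|\Phi|^2$ is a strictly plurisubharmonic exhaustion function of $\Omega_1$, and all the $\Omega_k$ are Stein.

\medskip
\noindent (ii) The assertion about $\partial\Omega_1$ follows from Propositions \ref{geom} and \ref{nondeg}. For $k\ge3$ and $p=(z_0,0,0)\in L$ we have
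\[
\rho_k(Z,\ov p)=-we^{-(z-\ov z_0)/2}.
\]
All points of $L$ thus have the same Segre variety $\{w=0\}$, and $\partial\Omega_k$ is essentially finite at no point of $E_k$.

\medskip
\noindent (iii) Suppose that a biholomorphism $H:\Omega_k\to\Omega_m$ extends continuously to $\ov\Omega_k$. By properness, $H(\partial\Omega_k)\subset\partial\Omega_m$. The restriction of $H$ to $E_k$ is holomorphic. Indeed, for $z$ near $z_0$ it is the uniform limit, as $s\downarrow0$, of the holomorphic mappings $z\mapsto H(z,se^{iy_0},0)$.

A manifold with boundary is homotopy equivalent to its interior. So $H:\ov\Omega_k\to\ov\Omega_m$ induces an isomorphism of fundamental groups. The inclusion $E_k\subset\ov\Omega_k$ does so too, because $L$ and $\ov W_k$ are simply connected coverings of these spaces with the same group $G_k$. In particular $H|_{E_k}$ is not constant. Its image cannot meet the strongly pseudoconvex part of $\partial\Omega_m$, which contains no germ of a complex curve. Therefore $H$ maps $E_k$ holomorphically to $E_m$ and induces an isomorphism of their fundamental groups. A holomorphic mapping of elliptic curves lifts to an affine mapping of $\C$, so the lattices of $E_k$ and $E_m$ are similar.

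These lattices are rectangular, with side ratios $k/2$ and $m/2$. They are similar only if $k=m$ or $km=4$. As $k$ and $m$ are odd, $k=m$. \qed

\end{document}
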